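\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\mE{{\rm E}}
\def\mP{{\rm P}}
\def\hP{\widehat{\rm P}}
\def\hE{\widehat{\rm E}}
\def\bQ{{\bf Q}}
\def\d{{\rm d}}
\def\1{{\bf 1}}
\allowdisplaybreaks

\begin{document}
\title{Extremes of branching L\'evy processes\\ with arbitrary heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang proved that the rescaled extremes of a supercritical branching L\'evy process converge to a Cox cluster process when the motion has regularly varying tails of index $\alpha\in(0,2)$ and the offspring law satisfies the $L\log L$ condition. We find the exact scope of this limit, assuming only that the offspring mean is finite. The extremes converge stably to it, after a monotone change of scale, if and only if the motion has no positive exponential moment. No regularity of the tail is needed. A linear change of scale gives a non-trivial limit if and only if the L\'evy measure is regularly varying, with any index $\alpha>0$. We deduce the limit law of the order statistics and the profile of the associated Fisher-KPP front.
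\end{abstract}

\noindent{\bf AMS Subject Classifications (2020)}: Primary 60J80, 60F05; Secondary 60G51, 60G70, 35K57

\medskip
\noindent{\bf Keywords and Phrases}: Branching L\'evy process, extremal process, heavy tails, Cox cluster process, Fisher-KPP equation.

\section{Introduction}

Let $\{\xi_t,\mP\}$ be a real L\'evy process with $\xi_0=0$ and L\'evy measure $\Pi$. A branching L\'evy process starts from one particle at the origin. Each particle moves as a copy of $\xi$ for an exponential time of rate $\beta$. It is then replaced, at its current location, by $k$ children with probability $p_k$. Different particles behave independently. The symbols $\P,\E$ refer to the particle system, and $\mP,\mE$ to $\xi$. We use the following notation.
\begin{itemize}
\item $\mathcal L_t$ is the set of particles alive at time $t$, and $Z_t$ is its cardinality.
\item $\xi^v_t$ is the position of $v\in\mathcal L_t$, and $M_t:=\max_{v\in\mathcal L_t}\xi^v_t$, with $\max\emptyset=-\infty$.
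\item $(\mathcal F_t)$ is the natural filtration, $\mathcal S$ is the survival event, and $q:=\P(\mathcal S)$.
\end{itemize}
Our only standing assumption is
$$1<m:=\sum_k kp_k<\infty .$$
Put $\lambda:=\beta(m-1)$ and, for $a\in[0,1]$,
$$f(a):=\beta\Big(1-a-\sum_kp_k(1-a)^k\Big),\qquad F_t(a):=1-\E(1-a)^{Z_t}.$$
Then $f$ is concave, $f(0)=f(q)=0$, $f'(0)=\lambda$, and $F_t$ is the flow of $\dot a=f(a)$. Define $c_t$ by $F_t(1/c_t)=q/2$. This is the Seneta--Heyde norming \cite{Seneta,Heyde}: $c_{t+s}/c_t\to e^{\lambda s}$, the process $(1-1/c_t)^{Z_t}$ is a martingale, and
$$W:=\lim_{t\to\infty}Z_t/c_t$$
exists, is finite, and is positive on $\mathcal S$, almost surely. Under the $L\log L$ condition $\sum_k (k\log k)p_k<\infty$, which we do not assume, $c_t\sim Ce^{\lambda t}$ for a constant $C>0$; see \cite[Chapter III]{AN}.

The condition on the motion that will turn out to be decisive is
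\begin{itemize}
\item[{\bf (H)}] $\mE\, e^{\theta\xi_1}=\infty$ for every $\theta>0$.
\end{itemize}
Equivalently, $\int_1^\infty e^{\theta y}\,\Pi(\d y)=\infty$ for every $\theta>0$; see \cite[Theorem 25.3]{Sato}.

\begin{example}\label{ex}
Condition (H) holds when $\Pi((x,\infty))$ is regularly varying, slowly varying, lognormal or stretched exponential, and when it equals $e^{-x/\log x}$ for large $x$. It also holds for $\Pi=\sum_{n\ge1}2^{-n}\delta_{2^n}$, whose tail is not subexponential. More generally it holds for $\Pi=\sum_n r_n\delta_{x_n}$ whenever $x_n\to\infty$ and $\log(1/r_n)=o(x_n)$, however sparse the $x_n$ are. The drift, the Gaussian part and the negative jumps are unrestricted.
\end{example}

For light tails the extremes are well understood. Bramson \cite{Bramson} found the limit law of the maximum of branching Brownian motion. The extremal process was identified by A\"id\'ekon et al.\ \cite{ABBS} and by Arguin et al.\ \cite{ABK}, and for branching random walks by Madaule \cite{Madaule}.

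For heavy tails, the known results treat one class of tails at a time. For branching random walks with regularly varying steps, Durrett \cite{Durrett} obtained the limit law of the maximum, and Bhattacharya, Hazra and Roy \cite{BHR,BHR2} obtained a Cox cluster limit for the point process. Stretched exponential steps were studied by Gantert \cite{Gantert}, by Dyszewski, Gantert and H\"ofelsauer \cite{DGH}, and by Dyszewski and Gantert \cite{DG}. The last paper finds the same cluster structure, under smoothness assumptions on the tail. Bhattacharya et al.\ \cite{BDGP} found it again for two classes of log-slowly varying tails. For the heavier class they used a nonlinear change of scale, an idea that we adopt. These point process limits all assume the $L\log L$ condition. Infinite offspring mean leads to different behaviour, see Ray et al.\ \cite{RHRS}.

The closest work is that of Ren, Song and Zhang \cite{RSZ}. They proved the Cox cluster limit for branching L\'evy processes under the $L\log L$ condition, assuming that the L\'evy exponent is regularly varying at $0$ with index $\alpha\in(0,2)$. They also listed abstract conditions under which their proof goes through. Luo et al.\ \cite{LRSZ} added large deviations and almost sure results. In this paper we show that the limit of \cite{RSZ} governs every heavy-tailed branching L\'evy process, and no other.

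The point process limits just quoted rest on tail estimates which show that an extremal particle makes one large jump. Such estimates are not available under (H) alone, and our proof has two other ingredients. The first is a ratio inequality for the nonlinear semigroup (Lemma \ref{ratio}), which shows that the law of $M_t$ spreads out. It is in the spirit of the classical ratio limit theorems for random walks; see Gerl \cite{Gerl}. The second is a rearrangement of the path in the Feynman--Kac formula, a formula which Bramson \cite{Bramson} used for light tails. The rearrangement shows that extremal particles separate only near the beginning or near the end (Proposition \ref{key}).

Our results also describe the Fisher-KPP equation driven by $\xi$. For heavy tails its fronts accelerate \cite{CR,FT}, and for kernels comparable to a power they have been located up to a constant factor \cite{Hu}. Flattening and stretching of the solution were studied in \cite{RT,GHR}. For the reaction term $f$, which is less general than those allowed in these papers, we obtain the asymptotic profile under (H) alone.

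\subsection{Main results}

Let $E$ be $(0,\infty]$ or $\overline\R_0:=[-\infty,\infty]\setminus\{0\}$. Let $\mathcal M(E)$ be the space of Radon measures on $E$ with the vague topology. Atoms at $0$ are always discarded. Put
$$\varphi(y):=1-\E e^{-yW},\qquad \Phi(b):=\int_0^\infty e^{-\lambda r}F_r(b)\,\d r,\qquad \vartheta:=\Phi(1).$$
For $\nu\in\mathcal M(E)$ define, on an extension of the probability space,
$$\N[\nu]:=\sum_jT_j\delta_{e_j}.$$
Here, given $\mathcal F_\infty$, the $e_j$ form a Poisson process with intensity $\vartheta W\nu$. The $T_j$ are i.i.d.\ and independent of everything else, with
$$P(T_j=k)=\vartheta^{-1}\int_0^\infty e^{-\lambda r}\P(Z_r=k)\,\d r,\qquad k\ge1.$$
This is the limit process of \cite{RSZ}. For $g\ge0$,
\begin{equation}\label{laplace}
E\big(e^{-\N[\nu](g)}\,\big|\,\mathcal F_\infty\big)=\exp\Big\{-W\int\Phi(1-e^{-g})\,\d\nu\Big\}.
\end{equation}
Random measures converge \emph{stably} to $\N[\nu]$ if they converge weakly to it conditionally on every event of $\mathcal F_\infty$ of positive probability.

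\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] Condition (H) holds.
\item[(ii)] There is a non-decreasing function $H:\R\to(0,\infty)$ such that
$$\mathcal E_t:=\sum_{v\in\mathcal L_t}\delta_{e^{-\lambda t}H(\xi^v_t)}$$
converges stably in $\mathcal M((0,\infty])$ to $\N[y^{-2}\d y]$ as $t\to\infty$.
\item[(iii)] There are non-decreasing functions $H_t:\R\to[0,\infty]$ such that $\sum_{v\in\mathcal L_t}\delta_{H_t(\xi^v_t)}$ converges stably in $\mathcal M((0,\infty])$ to $\N[y^{-2}\d y]$.
\end{itemize}
\end{theorem}

\begin{remark}
The function $H$ is built in Lemma \ref{scale}. Essentially, $\lambda^{-1}\log H(x)$ is the time at which $\P(M_t>x)$ reaches the level $\varphi(\vartheta)$. We do not give a closed formula for $H$ in general. For stretched exponential tails the explicit centering found in \cite{DG} already involves cumulants of the step. We also work only in continuous time, so the discrete-time results quoted above are not formally special cases.
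\end{remark}

Let $M_{t,1}\ge M_{t,2}\ge\cdots$ be the positions at time $t$. Let $Y_1\ge Y_2\ge\cdots$ be the atoms of $\N[y^{-2}\d y]$, repeated according to multiplicity. Write $\P^*:=\P(\cdot\,|\,\mathcal S)$.

\begin{corollary}\label{order}
Assume (H). Conditionally on $\mathcal S$, for every $n$,
$$e^{-\lambda t}\big(H(M_{t,1}),\dots,H(M_{t,n})\big)\overset{d}{\to}(Y_1,\dots,Y_n).$$
In particular $\P^*(e^{-\lambda t}H(M_t)\le y)\to\E^*e^{-\vartheta W/y}$ for $y>0$.
\end{corollary}

The second theorem decides when the linear, two-sided scaling of \cite{RSZ} can be used. Put $\overline\Pi(x):=\Pi(\{|y|>x\})$ and, for $h_t>0$,
$$\N_t:=\sum_{v\in\mathcal L_t}\delta_{\xi^v_t/h_t}.$$

\begin{theorem}\label{linear}
The following are equivalent.
\begin{itemize}
\item[(a)] For some $(h_t)$, $\N_t$ converges weakly in $\mathcal M(\overline\R_0)$ to a limit which is not a.s.\ zero and a.s.\ does not charge $\pm\infty$.
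\item[(b)] $\overline\Pi$ is regularly varying at $\infty$ with index $-\alpha$ for some $\alpha\in(0,\infty)$, and $\Pi((x,\infty))/\overline\Pi(x)\to p$ for some $p\in[0,1]$.
\end{itemize}
If (b) holds and $c_t\overline\Pi(h_t)\to1$, then $\N_t\overset{d}{\to}\N[\nu_\alpha]$, where
$$\nu_\alpha(\d x)=\alpha\big(p\1_{x>0}+(1-p)\1_{x<0}\big)|x|^{-1-\alpha}\,\d x.$$
\end{theorem}

The hypothesis of \cite{RSZ} on the L\'evy exponent implies (b) with $\alpha<2$, by \cite[Theorem 8.7]{Sato}. So Theorem \ref{linear} contains the main theorem of \cite{RSZ}. For the measure $\sum_n2^{-n}\delta_{2^n}$ of Example \ref{ex}, statement (a) fails but Theorem \ref{main} applies.

Section 2 contains the proof of Theorem \ref{main}, with the proof of Proposition \ref{key} deferred to Subsection 2.3. Theorem \ref{linear} is proved in Section 3. Section 4 treats the order statistics and the Fisher-KPP equation.

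\section{Proof of Theorem \ref{main}}

Condition (H) is in force in this section, except in the proof that (iii) implies (i).

\subsection{Preliminaries}

The function $\varphi$ is an increasing bijection from $[0,\infty)$ to $[0,q)$. By the branching property,
\begin{equation}\label{phi}
F_s(\varphi(y))=\varphi(e^{\lambda s}y),\qquad \E(e^{-yW}|\mathcal F_r)=\big(1-\varphi(e^{-\lambda r}y)\big)^{Z_r}.
\end{equation}
Since $f'(0)=\lambda$, the first identity gives $\varphi(by)/\varphi(y)\to b$ as $y\downarrow0$, for each $b>0$. Define
$$\kappa(a):=\frac{f(a)}a=\beta\Big(\sum_{j\ge0}(1-a)^j\sum_{k>j}p_k-1\Big),\qquad \gamma(a):=\kappa(a)-f'(a)=-a\kappa'(a).$$
The function $\kappa$ is continuous, strictly decreasing and convex on $[0,1]$, with $\kappa(0)=\lambda$ and $\kappa(q)=0$. Both $\kappa$ and $f'$ take values in $[-\beta,\lambda]$. Hence $0\le\gamma\le\beta m$, and by convexity
\begin{equation}\label{gamma}
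\gamma(a)\le2\big(\kappa(a/2)-\kappa(a)\big).
\end{equation}

For Borel $g:\R\to[0,1]$ put
$$P_tg(x):=\mE\, g(x-\xi_t),\qquad Q_tg(x):=1-\E\prod_{v\in\mathcal L_t}\big(1-g(x-\xi^v_t)\big).$$
Then $(Q_t)$ is a semigroup which commutes with translations, and it acts on constants as $F_t$. It preserves the class $\mathcal D$ of non-increasing functions $\R\to[0,1]$. With $G(a):=f(a)+\beta a$, conditioning on the first branching gives
\begin{equation}\label{mild}
Q_tg=e^{-\beta t}P_tg+\int_0^te^{-\beta r}P_rG(Q_{t-r}g)\,\d r=P_tg+\int_0^tP_rf(Q_{t-r}g)\,\d r.
\end{equation}
The difference of two solutions $w(t,\cdot)=Q_tg$ and $\tilde w(t,\cdot)=Q_t\tilde g$ solves a linear equation with a bounded potential. So the Feynman--Kac formula gives
\begin{equation}\label{FK}
(w-\tilde w)(t,x)=\mE\Big[e^{\int_0^tV(t-r,\,x-\xi_r)\,\d r}\,(g-\tilde g)(x-\xi_t)\Big],\qquad V:=\frac{f(w)-f(\tilde w)}{w-\tilde w},
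\end{equation}
where $V:=f'(w)$ if $w=\tilde w$. In particular,
\begin{equation}\label{compare}
|Q_tg-Q_t\tilde g|\le e^{\lambda t}P_t|g-\tilde g|,\qquad Q_tg-Q_t\tilde g\ge e^{-\beta t}P_t(g-\tilde g)\quad\text{if }g\ge\tilde g.
\end{equation}
If $S$ is convolution with a sub-probability measure, then
\begin{equation}\label{concave}
SQ_tg\le Q_tSg.
\end{equation}
Indeed, $G$ is increasing and concave with $G(0)=0$, so $SG(g)\le G(Sg)$. Thus \eqref{concave} holds for every Picard iterate of the first equation in \eqref{mild}, and it passes to the limit.

We write
$$u(t,x):=\P(M_t>x)=Q_t\1_{(-\infty,0)}(x).$$
By (H), $u(t,x)>0$ for all $t>0$ and $x\in\R$.

\begin{lemma}\label{ratio}
Let $\delta,K>0$. There is $t_0$ such that, for all $t\ge t_0$, $g\in\mathcal D$ and $x\in\R$,
$$Q_{t+\delta}g(x)\ge e^{-2\beta\delta}Q_tg(x-K).$$
\end{lemma}

\begin{proof}
Choose $K'$ with $b:=e^{-\beta\delta}\mP(K\le\xi_\delta\le K')>0$. Let $S$ be convolution with the law of $\xi_\delta$ conditioned on $[K,K']$.

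Cram\'er's theorem holds without moment assumptions \cite[Lemma 2.2.5 and Corollary 2.2.19]{DZ}. It states that $k^{-1}\log\mP(\xi_{k\delta}\ge kK')\to-\inf_{x\ge K'}I(x)$, where the rate function $I(x)=\sup_\theta(\theta x-\log\mE e^{\theta\xi_\delta})$ has infimum $0$ on $\R$. Under (H) the function $I$ is non-increasing, so the limit is $0$. We can therefore fix $k\ge1$ with
\begin{equation}\label{cramer}
\mP(\xi_{k\delta}\ge kK')\ge2e^{-\beta k\delta}.
\end{equation}

Let $w_n:=Q_{n\delta}g$. Suppose that $w_{n+1}\ge\rho Sw_n$ for some $n$ and some $\rho\in[0,e^{-2\beta\delta}]$. Put $D_j:=w_{j+1}-\rho Sw_j$. By \eqref{concave}, \eqref{compare} and induction,
$$D_{j+1}\ge Q_\delta w_{j+1}-Q_\delta(\rho Sw_j)\ge bSD_j\ge0,\qquad j\ge n.$$
Hence
$$w_{n+k}-\rho^kS^kw_n=\sum_{i=0}^{k-1}\rho^iS^iD_{n+k-1-i}\le kb^{-k}D_{n+k-1}.$$
On the other hand, by monotonicity, \eqref{cramer} and \eqref{compare},
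$$\rho^kS^kw_n(x)\le e^{-2\beta k\delta}w_n(x-kK')\le\tfrac12e^{-\beta k\delta}P_{k\delta}w_n(x)\le\tfrac12w_{n+k}(x).$$
It follows that
$$D_{n+k-1}\ge\frac{b^k}{2k}\,w_{n+k}\ge\frac{b^{k+1}}{2k}\,Sw_{n+k-1}.$$
So the inequality that we assumed holds at index $n+k-1$ with $\rho$ increased by $b^{k+1}/(2k)$.

Starting from $\rho=0$, we reach $w_{n+1}\ge e^{-2\beta\delta}Sw_n$ for an $n$ that does not depend on $g$. Now use $Sw_n(x)\ge w_n(x-K)$, and replace $g$ by $Q_{t-n\delta}g$.
\end{proof}

\begin{lemma}\label{flat}
Let $K\ge0$ and $d,\varepsilon>0$.
\begin{itemize}
\item[(a)] As $t\to\infty$, $Q_{t+s}g(x+y)-F_s(Q_tg(x))\to0$ uniformly in $g\in\mathcal D$, $x\in\R$, $|y|\le K$ and $s\in[0,K]$.
\item[(b)] For all large $t$ and all $x$, $u(t+d,x)\ge(1-\varepsilon)F_d(u(t,x-K))$.
\item[(c)] Let $0<a<q$ and $\chi>e^{-\kappa(a)d}$. For all large $s$ and all $z$,
$$u(s,z)\le a\quad\Longrightarrow\quad u(s-d,z-K)\le\chi\, u(s,z).$$
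\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{mild} and Lemma \ref{ratio}, for large $t$,
\begin{align*}
Q_{t+\delta}g(x-K)&\le Q_tg(x-K-1)+\mP(\xi_\delta>1)+\lambda\delta\\
&\le e^{2\beta\delta}Q_{t+\delta}g(x)+\mP(\xi_\delta>1)+\lambda\delta.
\end{align*}
As $\delta$ is arbitrary, this proves the case $s=0$, for every $K$. The general case follows because, by \eqref{compare}, the difference is at most $e^{\lambda s}\mE|Q_tg(x+y-\xi_s)-Q_tg(x)|$ in absolute value.

(b) Let $b:=u(t,x-K)$, $0<\delta<d$ and $K'>0$. By Lemma \ref{ratio}, for large $t$ we have $u(t+\delta,\cdot)\ge e^{-2\beta\delta}b$ on $(-\infty,x+K']$. By \eqref{compare},
\begin{align*}
u(t+d,x)&\ge F_{d-\delta}(e^{-2\beta\delta}b)-e^{\lambda d}\,b\,\mP(\xi_{d-\delta}<-K')\\
&\ge\big(e^{-(2\beta+\lambda)\delta}-e^{(\lambda+\beta)d}\mP(\xi_{d-\delta}<-K')\big)F_d(b).
\end{align*}
Choose $\delta$ small and then $K'$ large.

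(c) Let $b:=u(s-d,z-K)$, and take $\varepsilon$ so small that $a':=a/(1-\varepsilon)<q$. By (b), $F_d(b)\le u(s,z)/(1-\varepsilon)\le a'$. So $F_r(b)\le a'$ for $r\le d$, and $F_d(b)\ge be^{\kappa(a')d}$. Thus $b\le(1-\varepsilon)^{-1}e^{-\kappa(a')d}u(s,z)$, which proves (c) if $\varepsilon$ is small enough.
\end{proof}

\begin{lemma}\label{scale}
There is a left-continuous, non-decreasing, unbounded function $H:\R\to(0,\infty)$ such that
\begin{equation}\label{H}
\lim_{t\to\infty}\ \sup_{x\in\R}\big|u(t,x)-\varphi\big(\vartheta e^{\lambda t}/H(x)\big)\big|=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_*:=\varphi(\vartheta)<q$. By Lemma \ref{flat}(b), there are $\varepsilon,t_1>0$ with
\begin{equation}\label{growth}
u(t+1,x)\ge(1+\varepsilon)\min\{u(t,x),p_*\},\qquad t\ge t_1,\ x\in\R.
\end{equation}
So $t_*(x):=\inf\{t\ge t_1:u(t,x)\ge p_*\}$ is finite. It is non-decreasing in $x$.

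We first prove \eqref{H} with $e^{\lambda t_*}$ in place of $H$. Take $t_n\to\infty$ and $x_n$ such that $t_n-t_*(x_n)\to s\in[-\infty,\infty]$. We must show that $u(t_n,x_n)\to\varphi(\vartheta e^{\lambda s})$, where $\varphi(\infty):=q$.

Suppose that $s$ is finite. Then $t_*(x_n)\to\infty$. The function $u(\cdot,x_n)$ is below $p_*$ just before $t_*(x_n)$, and is at least $p_*$ at times arbitrarily close to it. Lemma \ref{flat}(a) gives $u(t_*(x_n),x_n)\to p_*$. The claim follows from Lemma \ref{flat}(a) and \eqref{phi}.

Suppose that $s=-\infty$. For each $L$ we eventually have $u(t_n+L,x_n)<p_*$. Hence $\limsup u(t_n,x_n)\le\varphi(\vartheta e^{-\lambda L})$, which tends to $0$ as $L\to\infty$.

Suppose that $s=\infty$. By \eqref{growth}, for each $L$ and large $n$ there is $L_n\in[L,L+1]$ with $u(t_n-L_n,x_n)\ge p_*$. Hence $\liminf u(t_n,x_n)\ge F_L(p_*)$, which tends to $q$. Also $u(t_n,x_n)\le F_{t_n}(1)\to q$.

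Finally put $H(x):=e^{\lambda t_*(x-)}$. By Lemma \ref{flat}(a), passing to left limits preserves \eqref{H}. Since $u(t,x)\to0$ as $x\to\infty$ for each $t$, \eqref{H} forces $H$ to be unbounded.
\end{proof}

\subsection{Proof of the theorem}

Fix $t>0$ and $x\in\R$. We index the path of $\xi$ by the time $s\in[0,t]$ that remains, and put
$$z_s:=x-\xi_{t-s},\qquad U_s:=u(s,z_s),\qquad \Gamma(r,s):=\int_r^s\gamma(U_{s'})\,\d s'.$$
By \eqref{FK} with $\tilde g=0$,
$$\d\hP_{t,x}:=\frac{U_0}{u(t,x)}\exp\Big\{\int_0^t\kappa(U_s)\,\d s\Big\}\,\d\mP$$
defines a probability measure. On $\sigma(\xi_r:r\le t-s)$ its density is
\begin{equation}\label{density}
\frac{U_s}{u(t,x)}\exp\Big\{\int_s^t\kappa(U_{s'})\,\d s'\Big\}.
\end{equation}
Given that $\sigma$-field, the rest of the path has law $\hP_{s,z_s}$.

One should think of $\hP_{t,x}$ as the law of the trajectory of a particle which ends above $x$. Then $\gamma(U_s)$ is the rate at which other such particles branch off from it. The next proposition is the main estimate. It is proved in Subsection 2.3.

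\begin{proposition}\label{key}
For each $\eta>0$ there are $R,a>0$ such that
$$\hE_{t,x}\big[1-e^{-\Gamma(R,t)}\big]\le\eta\qquad\text{whenever }t\ge R\text{ and }u(t,x)\le a.$$
\end{proposition}

The conclusion remains true if $R$ is increased. It implies that $Q_{t-R}$ is almost linear below $u(R,\cdot)$.

\begin{lemma}\label{lin}
Let $\eta,R,a,t,x$ be as in Proposition \ref{key}. If $g:\R\to[0,1]$ is Borel and $g\le(1+\eta)u(R,\cdot)$, then
$$\Big|\frac{Q_{t-R}g(x)}{u(t,x)}-\hE_{t,x}\Big[\frac{g(z_R)}{U_R}\Big]\Big|\le2\eta.$$
\end{lemma}

\begin{proof}
Suppose first that $g\le u(R,\cdot)$, so that $w(s,\cdot):=Q_{s-R}g\le u(s,\cdot)$. In \eqref{FK} the potential for the pair $(w,0)$ is at least $\kappa(u)$. The potential for the pair $(u,w)$ is at least $f'(u)=\kappa(u)-\gamma(u)$. Hence
$$\frac{w(t,x)}{u(t,x)}\ge\hE_{t,x}\Big[\frac{g(z_R)}{U_R}\Big],\qquad 1-\frac{w(t,x)}{u(t,x)}\ge\hE_{t,x}\Big[e^{-\Gamma(R,t)}\Big(1-\frac{g(z_R)}{U_R}\Big)\Big].$$
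This gives the bound $\eta$. In general, apply this to $\tilde g:=g/(1+\eta)$. By \eqref{concave}, $Q_{t-R}\tilde g\le Q_{t-R}g\le(1+\eta)Q_{t-R}\tilde g$, and the lemma follows.
\end{proof}

For $y>0$ and large $t$, let $x_t(y):=\sup\{x:H(x)\le ye^{\lambda t}\}$. Then $e^{-\lambda t}H(x)>y$ if and only if $x>x_t(y)$. By \eqref{H} and Lemma \ref{flat}(a),
\begin{equation}\label{level}
u(t,x_t(y))\to\varphi(\vartheta/y).
\end{equation}
Fix $0<y_1<\dots<y_n$ and $0\le b_1\le\dots\le b_n\le1$. Write $x_i:=x_t(y_i)$ and $x_{n+1}=y_{n+1}:=\infty$. Define $g_t\in\mathcal D$ and $A\ge0$ by
$$g_t(z):=\sum_{i=1}^nb_i\1_{\{x_1-z\in(x_i,x_{i+1}]\}},\qquad A:=\sum_{i=1}^n\Big(\frac1{y_i}-\frac1{y_{i+1}}\Big)\Phi(b_i).$$

\begin{lemma}\label{limit}
$Q_tg_t(x_1)\to\varphi(A)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1: going back in time.}
For each fixed $\ell$, Lemma \ref{flat}(a) and \eqref{level} show that
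\begin{equation}\label{back}
\sup_{g\in\mathcal D,\,x}\big|Q_tg(x)-F_\ell(Q_{t-\ell}g(x))\big|\to0,\qquad
\sup_{i,\ 0\le s\le2\ell,\ |y|\le\ell}\Big|\frac{u(t-s,x_i+y)}{\varphi(\vartheta e^{-\lambda s}/y_i)}-1\Big|\to0.
\end{equation}
So \eqref{back} also holds for some $\ell=\ell_t\to\infty$ with $t':=t-\ell_t\to\infty$. Then $u(t',x_1)\to0$ and, for fixed $r\ge0$ and $y\in\R$,
\begin{equation}\label{rel}
\frac{u(t'-r,x_i+y)}{u(t',x_1)}\to e^{-\lambda r}\frac{y_1}{y_i}.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
\frac{Q_{t'}g_t(x_1)}{u(t',x_1)}\to\frac{y_1A}{\vartheta}.
\end{equation}
Indeed, we may assume $A>0$. Then \eqref{goal} gives $Q_{t'}g_t(x_1)=\varphi\big(Ae^{-\lambda\ell_t}(1+o(1))\big)$, and we apply $F_{\ell_t}$, using \eqref{phi} and \eqref{back}. From now on $\hP:=\hP_{t',x_1}$.

\medskip
{\bf Step 2: the end of the path.}
Fix $s,K>0$ and $i$. We claim that
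\begin{equation}\label{avoid}
\hP\big(|z_s-(x_1-x_i)|\le K\big)\to0.
\end{equation}
Choose $y>0$ such that $c:=u(s,K)-u(s,y-K)>0$. Apply \eqref{FK}, from time $s$ to time $t'$, to the translates of $u$ by $x_i-x_1$ and by $x_i-x_1+y$. Both lie below $u$, so the potential is at least $f'(u)$. This gives
$$\frac{u(t',x_i)-u(t',x_i+y)}{u(t',x_1)}\ge c\,\hE\big[e^{-\Gamma(s,t')};\ |z_s-(x_1-x_i)|\le K\big].$$
The left side tends to $0$ by \eqref{rel}. The variables $\Gamma(s,t')$ are tight, by Proposition \ref{key} and the boundedness of $\gamma$. This proves \eqref{avoid}.

Let $\sigma:=t'\wedge\inf\{s:z_s\ge0\}$, and define $\iota\in\{1,\dots,n\}$ by $x_1-z_0\in(x_\iota,x_{\iota+1}]$. On $\{z_s<0\}$ we have $U_s\ge u(s,0)>0$. On this event the rest of the path therefore has density at most $e^{\lambda s}/u(s,0)$ with respect to $\mP$, and its oscillation is tight. By \eqref{avoid}, with probability tending to one, either $z_s\ge0$, or $x_1-z_{s'}$ lies in the same interval $(x_\iota,x_{\iota+1}]$ for all $s'\le s$. Using \eqref{avoid} and \eqref{compare} once more, we get for fixed $s>0$ and $r\ge0$
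\begin{equation}\label{local}
\big(Q_rg_t(z_s)-\1_{s<\sigma}F_r(b_\iota)\big)\1_{\sigma\ne s}\to0,\qquad\big(U_s-\1_{s<\sigma}F_s(1)\big)\1_{\sigma\ne s}\to0
\end{equation}
in $\hP$-probability.

\medskip
{\bf Step 3: a limit formula.}
Pass to a subsequence along which $(\sigma,\iota)$ converges in law to some $(\bar\sigma,\bar\iota)$ in $[0,\infty]\times\{1,\dots,n\}$. Let $r=0$, or let $r>0$ not be an atom of $\bar\sigma$. For $R>r$, \eqref{FK} and \eqref{density} give
$$\hE\Big[\frac{Q_{R-r}g_t(z_R)}{U_R}\Big]=\hE\Big[\frac{g_t(z_r)}{U_r}\exp\Big\{\int_r^R\big(\kappa(Q_{s-r}g_t(z_s))-\kappa(U_s)\big)\,\d s\Big\}\Big].$$
The integrand on the right is bounded, since $g_t$ vanishes on $[0,\infty)$. Note that $F_s(b)=b\exp\int_0^s\kappa(F_{s'}(b))\,\d s'$. By \eqref{local} and dominated convergence, the right side tends to
$$E\big[\1_{\bar\sigma\ge r}\,F_{(\bar\sigma\wedge R)-r}(b_{\bar\iota})/F_{\bar\sigma\wedge R}(1)\big].$$

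Given $\eta>0$, for large $R$ we have
$$Q_{R-r}g_t\le u(R-r,\cdot)\le(1+\eta)u(R,\cdot).$$
The second inequality follows from Lemma \ref{flat}(b), because $F_r(b)\ge\min\{b,q\}$ and $u(R-r,\cdot)\le F_{R-r}(1)\to q$. So Lemma \ref{lin} applies. Let $t\to\infty$, then $R\to\infty$, then $\eta\to0$. With $F_\infty(b):=q\1_{b>0}$, we obtain
\begin{equation}\label{formula}
\frac{Q_{t'-r}g_t(x_1)}{u(t',x_1)}\to E\Big[\1_{\bar\sigma\ge r}\frac{F_{\bar\sigma-r}(b_{\bar\iota})}{F_{\bar\sigma}(1)}\Big].
\end{equation}
The law of $(\bar\sigma,\bar\iota)$ does not depend on $(b_j)$, and \eqref{formula} holds for every choice of $(b_j)$.

\medskip
{\bf Step 4: identifying the limit.}
Put $\mu_i(\d s):=P(\bar\sigma\in\d s,\bar\iota\ge i)/F_s(1)$ and $N_i(r):=\mu_i([r,\infty])$. Take $b_j=\1_{j\ge i}$ in \eqref{formula}. Then $Q_{t'-r}g_t(x_1)=u(t'-r,x_i)$, and \eqref{rel} gives
\begin{equation}\label{renewal}
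\int_{[r,\infty]}F_{s-r}(1)\,\mu_i(\d s)=e^{-\lambda r}\frac{y_1}{y_i}
\end{equation}
for all but countably many $r>0$. By left-continuity this holds for all $r>0$.

Let $\zeta$ be the extinction time of $Z$. The left side of \eqref{renewal} equals $N_i(r)-\E[N_i(r+\zeta);\zeta<\infty]$. Since $\P(\zeta<\infty)<1$, the equation has at most one bounded solution $N_i$. By the definition of $\vartheta$, it follows that
$$\mu_i(\d s)=\frac{y_1}{\vartheta y_i}e^{-\lambda s}\,\d s\qquad\text{on }(0,\infty].$$
In particular $P(\bar\sigma>0)=\int_{(0,\infty]}F_s(1)\mu_1(\d s)=1$, so there is no atom at $0$. Now \eqref{formula} with $r=0$ is \eqref{goal}. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf (i) implies (ii).}
Let
$$\Xi_t:=\prod_{i=1}^n(1-b_i)^{\mathcal E_t((y_i,y_{i+1}])}=\prod_{v\in\mathcal L_t}\big(1-g_t(x_1-\xi^v_t)\big).$$
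By Lemmas \ref{limit} and \ref{flat}(a), $Q_{t-r}g_t(x_1-y)\to\varphi(e^{-\lambda r}A)$ for fixed $r$ and $y$. Hence, by \eqref{phi},
$$\E(\Xi_t|\mathcal F_r)=\prod_{v\in\mathcal L_r}\big(1-Q_{t-r}g_t(x_1-\xi^v_r)\big)\to\E(e^{-AW}|\mathcal F_r).$$
So $\E(\Xi_t;B)\to\E(e^{-AW};B)$ for $B\in\mathcal F_r$, and by approximation for all $B\in\mathcal F_\infty$. As $b_1\le\dots\le b_n$ vary, these expectations give the joint Laplace transform of $(\mathcal E_t((y_i,\infty]))_{i\le n}$ on $B$. By \eqref{laplace}, these vectors converge stably to the corresponding vectors for $\N[y^{-2}\d y]$. Since the $y_i$ are arbitrary, (ii) follows.

\medskip
It is clear that (ii) implies (iii).

\medskip
{\bf (iii) implies (i).}
Let $B_t$ be the event that $H_t(\xi^v_t)>1$ for some $v\in\mathcal L_t$. Put $x_t:=\inf\{x:H_t(x)>1\}$ and $\pi_r:=\varphi(\vartheta e^{-\lambda r})$. Then
$$\{M_t>x_t\}\subset B_t\subset\{M_t>x_t-1\},\qquad \P(B_t)\to\pi_0\in(0,q).$$
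It follows that $x_t$ is finite for large $t$. It also follows that $\xi$ is not deterministic, since otherwise $\P(B_t)\in\{0,F_t(1)\}$.

Take $b,b'$ with $\mP(\xi_1\le b)>0$ and $\mP(\xi_2\ge b')>0$. Condition $B_t$ on the event that the initial particle is alive at time $1$ and lies in $(-\infty,b]$. Condition $B_{t+1}$ on the event that it is alive at time $2$ and lies in $[b',\infty)$. Stable convergence and \eqref{phi} give
$$\liminf_{t\to\infty}u(t-1,x_t-1-b)\ge\pi_1>\pi_2\ge\limsup_{t\to\infty}u(t-1,x_{t+1}-b').$$
So $x_{t+1}-x_t\ge b'-b-1$ for large $t$. A non-degenerate infinitely divisible law has unbounded support \cite[Section 24]{Sato}, so $b'-b$ can be arbitrarily large. Therefore $x_k/k\to\infty$ along the integers. But for $\theta>0$,
$$\pi_0-o(1)\le u(k,x_k-1)\le e^{\lambda k-\theta(x_k-1)}\big(\mE e^{\theta\xi_1}\big)^k.$$
This is possible only if $\mE e^{\theta\xi_1}=\infty$.
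\end{proof}

\subsection{Proof of Proposition \ref{key}}

The idea is to cut a piece of small oscillation out of the path and move it to the beginning. This delays all the earlier motion, which lowers $U$ and raises the density \eqref{density}. Since the total mass is one, the gain must be small on average, and the gain controls $\Gamma$. The final stretch of the path may contain no suitable piece, and it is treated separately.

Fix $\theta\in(0,1/2)$. No constant below depends on $t$ or $x$.

\medskip
{\bf Step 1: the path stays away from $q$.}
We show that there are $a_1\in(q/2,q)$ and $R_0$ with the following property. If $t\ge R\ge R_0$ and $u(t,x)\le q/2$, then
\begin{equation}\label{unsat}
\hP_{t,x}(\mathcal U)\ge1-\theta,\qquad\text{where }\ \mathcal U:=\{U_s\le a_1\text{ for a.e. }s\in[R,t]\}.
\end{equation}
Choose $L$ with $e^{-\kappa(q/2)L}<\theta q/2$, and then $a_1\in(F_L(q/2),q)$. By Lemma \ref{flat}(a) and (c), there is $R_0>L$ such that, for $s\ge R_0$,
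\begin{align*}
u(s,z)\le q/2&\quad\Longrightarrow\quad u(s-L,z)\le(\theta q/2)\,u(s,z),\\
u(s,z)\le a_1&\quad\Longrightarrow\quad u(s-L,z)\le u(s,z),\\
u(s,z)>a_1&\quad\Longrightarrow\quad u(s-L,z)>q/2.
\end{align*}
By \eqref{density} for the horizons $t$ and $t-L$,
$$Y_s:=\frac{u(s-L,z_s)}{U_s}\exp\Big\{\int_s^t\big(\kappa(u(s'-L,z_{s'}))-\kappa(U_{s'})\big)\,\d s'\Big\}$$
is a non-negative $\hP_{t,x}$-martingale as $s$ decreases from $t$ to $R$. It starts from $Y_t\le\theta q/2$.

On $\mathcal U^c$, let $s^*$ be the essential supremum of $\{s\in[R,t]:U_s>a_1\}$. The integrand in $Y$ is non-negative for a.e.\ $s'>s^*$, and it is bounded. Looking at times just below $s^*$, we see that $\operatorname{ess\,sup}_sY_s\ge q/2$. Doob's inequality, applied to a right-continuous modification, gives \eqref{unsat}.

\medskip
{\bf Step 2: moving one piece.}
Choose $d$ with $e^{-\kappa(a_1)d}<1/2$. Call a path on $[0,d]$ \emph{small} if it stays in $[-K,K]$, and \emph{large} otherwise. Here $K$ is chosen so that
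\begin{equation}\label{K}
2\,\mP\Big(\sup_{r\le d}|\xi_r|>K\Big)^{\theta/2}\le e^{-\lambda d-1}.
\end{equation}
Choose $a_2\in(0,a_1]$ with $d(\lambda-\kappa(a_2))\le\theta$. By Lemma \ref{flat}(a) and (c), there are $R_1\ge R_0$ and $a\in(0,q/2]$ such that
\begin{align}
s\ge R_1,\ u(s,z)\le a_1&\quad\Longrightarrow\quad u(s-d,z-K)\le u(s,z)/2,\label{half}\\
t\ge R_1+d,\ u(t,x)\le a&\quad\Longrightarrow\quad u(s,x-K)\le a_2\ \text{ for }s\in[t-d,t].\label{start}
\end{align}

Let $t\ge R_1+d$ and $u(t,x)\le a$. Write $t=R+nd$, where $n\ge1$ is an integer and $R\in[R_1,R_1+d)$. Put $s_j:=R+jd$ and
$$\omega_j:=(\xi_{t-s_j+r}-\xi_{t-s_j})_{0\le r\le d},\qquad\mathcal G_j:=\sigma(z_R,\omega_1,\dots,\omega_j).$$
Thus the pieces are numbered from the end of the path, and $z_s$ is $\mathcal G_j$-measurable for $s\in[R,s_j]$. Let $\bQ:=\hP_{t,x}(\cdot\,|\,\mathcal U)$. We also write $\bQ[\cdot]$ for its expectation. Under $\mP$ the pieces are i.i.d. Under $\bQ$ they have, with respect to $\mP$, a density proportional to
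$$w:=\1_{\mathcal U}\,U_R\exp\Big\{\int_R^t\kappa(U_s)\,\d s\Big\}.$$

Consider the rearrangement
$$\Theta_j(\omega_1,\dots,\omega_n):=(\omega_1,\dots,\omega_{j-1},\omega_{j+1},\dots,\omega_n,\omega_j).$$
It preserves $\mP$, and it leaves $z_R,\omega_1,\dots,\omega_{j-1}$ unchanged. Suppose that $\mathcal U$ occurs and $\omega_j$ is small. Mark the rearranged path by a prime. By \eqref{half} and \eqref{start},
\begin{align*}
U'_s&=U_s&&\text{for }s\in[R,s_{j-1}],\\
U'_{s-d}&=u(s-d,z_s-\omega_j(d))\le U_s/2&&\text{for a.e. }s\in[s_j,t],\\
U'_s&\le a_2&&\text{for }s\in[t-d,t].
\end{align*}
So the rearranged path also lies in $\mathcal U$. The piece removed contributed at most $\lambda d$ to the integral of $\kappa$, and the piece inserted contributes at least $\kappa(a_2)d$. By \eqref{gamma},
$$w\circ\Theta_j\ge w\,e^{\Gamma(s_j,t)/2-\theta}\ge w\big(1+\tfrac12\Gamma(s_j,t)-\theta\big).$$
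For $B\in\mathcal G_{j-1}$ we have $\mE[w\circ\Theta_j;B]=\mE[w;B]$. Hence
\begin{equation}\label{move}
\bQ\big[\Gamma(s_j,t);\ B,\ \omega_j\text{ small}\big]\le2\bQ(B,\ \omega_j\text{ large})+2\theta\,\bQ(B).
\end{equation}

Call the index $j$ \emph{quiet} if $\bQ(\omega_j\text{ large}\,|\,\mathcal G_{j-1})\le\theta$. Let $J$ be the first quiet index whose piece is small, and put $\tau:=s_J$. If there is no such index, put $J:=\infty$ and $\tau:=t$. The event $B_j:=\{J\ge j,\ j\text{ quiet}\}$ belongs to $\mathcal G_{j-1}$, and $\bQ(J=j)\ge(1-\theta)\bQ(B_j)$. Applying \eqref{move} to $B_j$ and summing over $j$, we get
\begin{equation}\label{rest}
\bQ[\Gamma(\tau,t)]\le4\theta\sum_j\bQ(B_j)\le8\theta.
\end{equation}

\medskip
{\bf Step 3: two estimates for the final stretch.}
For $R\le r<s\le t$, let $\mathcal J$ be the set of $j$ with $[s_{j-1},s_j]\subset[r,s]$. Its size $\ell$ satisfies $\ell\ge(s-r)/d-2$. Let $D_{r,s}$ be the event that at least $\theta\ell/2$ of the pieces $\omega_j$, $j\in\mathcal J$, are large.

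First, let $I_j$ be the indicator that $j$ is quiet or $\omega_j$ is large. It is $\mathcal G_j$-measurable, and $\bQ(I_j=1|\mathcal G_{j-1})\ge\theta$. On $\{s<\tau\}$, every quiet $j\in\mathcal J$ has a large piece, so $\sum_{j\in\mathcal J}I_j$ is the number of large pieces. If $\mathcal J\ne\emptyset$, then $U_r$ is $\mathcal G_{\min\mathcal J-1}$-measurable. The Azuma--Hoeffding inequality therefore gives, for bounded Borel $\chi\ge0$,
\begin{equation}\label{sparse}
\bQ\big[\chi(U_r);\ D_{r,s}^c,\ s<\tau\big]\le e^{-\theta^2\ell/8}\,\bQ[\chi(U_r)].
\end{equation}

Second, $\mP(D_{r,s})\le e^{-(\lambda d+1)\ell}$ by \eqref{K} and a union bound. Given the path up to time $t-s$, its continuation up to time $t-r$ has $\hP_{t,x}$-density at most $e^{\lambda(s-r)}U_r/U_s$. So for $b>0$,
\begin{equation}\label{dense0}
\hP_{t,x}\big(D_{r,s},\ U_r\le bU_s\,\big|\,\xi_{r'},\,r'\le t-s\big)\le be^{2\lambda d-\ell}.
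\end{equation}
If $U_s\le q/2$, then by \eqref{unsat} at $(s,z_s)$, the conditional probability that $U\le a_1$ a.e.\ on $[R,s]$ is at least $1/2$. Hence, if $\chi$ vanishes outside $(0,q/2]$,
\begin{equation}\label{dense}
\bQ\big[\chi(U_s);\ D_{r,s},\ U_r\le2U_s\big]\le4e^{2\lambda d-\ell}\,\bQ[\chi(U_s)].
\end{equation}

\medskip
{\bf Step 4: occupation of the dyadic levels.}
Put $\chi_i:=\gamma\1_{(2^{-i-1},2^{-i}]}$ and $\gamma_i:=\sup\chi_i$. By \eqref{gamma}, $\gamma_i\le2(\kappa(2^{-i-2})-\kappa(2^{-i}))$. Since $\kappa(0)=\lambda$ is finite, $\sum_i\gamma_i<\infty$. Let
$$O_i:=\int_R^\tau\chi_i(U_s)\,\d s,\qquad\overline O_i:=\int_R^t\chi_i(U_s)\,\d s.$$
Splitting according to $D_{r,s}$, we have
$$O_i^2\le2\gamma_i\iint_{R\le r<s\le t}\Big(\chi_i(U_s)\1_{D_{r,s}}\1_{U_r\le2U_s}+\chi_i(U_r)\1_{D_{r,s}^c}\1_{s<\tau}\Big)\,\d r\,\d s.$$
By \eqref{sparse} and \eqref{dense}, there is $C=C(\lambda,d,\theta)$ such that
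$$\bQ[O_i^2]\le C\gamma_i\,\bQ[\overline O_i]\qquad\text{whenever }2^{-i}\le q/2.$$
Choose $i_0$ with $2^{-i_0}\le q/2$ and $C\sum_{i\ge i_0}\gamma_i\le\theta$. Let $X:=\sum_{i\ge i_0}\bQ[O_i]$, which is at most $\beta mt$. By the Cauchy--Schwarz inequality and \eqref{rest},
$$X^2\le\theta\sum_{i\ge i_0}\bQ[\overline O_i]\le\theta(X+8\theta).$$
Hence $X\le4\theta$.

It remains to treat the times $s<\tau$ with $U_s>2^{-i_0}$. At such times $U_R\le2^{i_0}U_s$. So \eqref{sparse} and \eqref{dense0}, with $r=R$, give
$$\bQ(U_s>2^{-i_0},\ s<\tau)\le e^{-\theta^2\ell/8}+2^{i_0+1}e^{2\lambda d-\ell},\qquad\ell\ge(s-R)/d-2.$$
The right side is integrable in $s$. Thus there is $R_2\ge R_1+d$ such that the times of this kind in $[R_2,t]$ contribute at most $\theta$ to $\bQ[\Gamma(R_2,t)]$.

Adding the three contributions, we get $\bQ[\Gamma(R_2,t)]\le13\theta$ for $t\ge R_2$. With \eqref{unsat}, this yields $\hE_{t,x}[1-e^{-\Gamma(R_2,t)}]\le14\theta$. As $\theta$ is arbitrary, the proposition is proved. \qed

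\section{Proof of Theorem \ref{linear}}

The first lemma follows the one large jump method of \cite{Durrett,BHR,RSZ}. We arrange the computation so that the $L\log L$ condition is not needed. Note that $c_t=e^{\lambda t+o(t)}$.

\begin{lemma}\label{onejump}
Let $t\to\infty$ along a sequence. Suppose that, for some $\alpha>0$, $\log h_t\sim\lambda t/\alpha$ and $\overline\Pi(x)\le x^{-\alpha+o(1)}$ as $x\to\infty$. If $c_t\Pi(h_t\,\cdot)\to\nu$ in $\mathcal M(\overline\R_0)$, then $\N_t\overset{d}{\to}\N[\nu]$.
\end{lemma}

\begin{proof}
Call a jump big if its modulus exceeds $h_t^{3/4}$. The expected number of particles in $\mathcal L_t$ with at least two big jumps on their ancestral path is at most
$$e^{\lambda t}\big(t\overline\Pi(h_t^{3/4})\big)^2\le e^{-\lambda t/2+o(t)}.$$
Let $\xi'$ be $\xi$ with its big jumps removed. By the L\'evy--Khintchine formula, $\log\mE\exp(\pm\xi'_1/h_t^{3/4})\le C$ for large $t$. Hence
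$$e^{\lambda t}\mP(|\xi'_t|>h_t^{7/8})\le2\exp\{(\lambda+C)t-h_t^{1/8}\}\to0.$$
So, with probability tending to one, every particle lies within $h_t^{7/8}$ of the value of its only big jump, or of $0$ if it has none. Test functions are uniformly continuous. It is therefore enough to prove the lemma for
$$\widetilde\N_t:=\sum_{v\in\mathcal L_t}\ \sum_{y}\delta_{y/h_t},$$
where $y$ runs over the big jumps on the ancestral path of $v$.

Let $g\in C_c^+(\overline\R_0)$ vanish on $[-\delta,\delta]$. For $v\in\mathcal L_{t-s}$, let $Z^v_s$ be its number of descendants at time $t$. Given the genealogical tree, the jumps form a Poisson process on it. So for large $t$,
$$\E e^{-\widetilde\N_t(g)}=\E e^{-\int_0^tI_t(s)\,\d s},\qquad I_t(s):=\sum_{v\in\mathcal L_{t-s}}\int\big(1-e^{-Z^v_sg(y/h_t)}\big)\,\Pi(\d y).$$
Given $\mathcal F_{t-s}$, the terms of $I_t(s)$ are i.i.d.\ and bounded by $\overline\Pi(\delta h_t)=O(1/c_t)$. Their sum has conditional mean
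$$\bar I_t(s):=Z_{t-s}\int F_s\big(1-e^{-g(y/h_t)}\big)\,\Pi(\d y).$$
The variance bound gives $\E\int_0^t|I_t(s)-\bar I_t(s)|\,\d s=O(e^{\lambda t/2}/c_t)\to0$. Moreover,
$$Z_{t-s}/c_t\le e^{-\kappa(q/2)s}\sup_{r\ge0}(Z_r/c_r),\qquad Z_{t-s}/c_t\to e^{-\lambda s}W.$$
By dominated convergence, $\int_0^t\bar I_t(s)\,\d s\to W\int\Phi(1-e^{-g})\,\d\nu$ almost surely. The lemma follows from \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Assume (b). Then there is $h_t$ with $c_t\overline\Pi(h_t)\to1$. For any such choice, $\log h_t\sim\lambda t/\alpha$ and $c_t\Pi(h_t\,\cdot)\to\nu_\alpha$. Lemma \ref{onejump} gives (a) and the last assertion of the theorem.

Now assume (a), and call the limit $\N$.

\medskip
{\bf Step 1: $h_t$ grows exponentially.}
Since $\xi$ is not identically zero, $\mP(|\xi_t|\le K)\to0$ for each $K$. So the number of particles outside $[-K,K]$ tends to infinity in $\P^*$-probability. Tightness of $\N_t$ forces $h_t\to\infty$.

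For $g\in C_c^+(\overline\R_0)$, the variable $\N(g)$ is finite, and it vanishes with probability at least $1-q$. So we may define
$$\Lambda(g):=\varphi^{-1}\big(1-Ee^{-\N(g)}\big)\in[0,\infty).$$
Fix $s>0$. Displacements up to time $s$ are negligible on the scale $h_t$. By the branching property at time $s$ and \eqref{phi},
\begin{equation}\label{shift}
1-\E\exp\Big\{-\N_{t+s}\Big(g\Big(\frac{h_{t+s}}{h_t}\,\cdot\Big)\Big)\Big\}\to\varphi\big(e^{\lambda s}\Lambda(g)\big).
\end{equation}
Choose an even $g_0$, non-decreasing in $|x|$, with $\Lambda(g_0)>0$. Put $\chi(y):=\Lambda(g_0(y\,\cdot))$. This function is non-decreasing, and $\chi(0+)=0$ because $\N$ does not charge $\pm\infty$.

Let $b\in[0,\infty]$ be a limit point of $h_{t+s}/h_t$, and apply \eqref{shift} to $g_0(y\,\cdot)$. If $b=0$, we get $\chi\equiv0$. If $b=\infty$, we get $e^{\lambda s}\chi(y)\ge\chi(1)$ for all $y$. Both are impossible. Hence $0<b<\infty$ and $\chi(by)=e^{\lambda s}\chi(y)$ for all $y$. Since $\chi$ is monotone, this identity forces $b>1$ and determines $b$.

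So $h_{t+s}/h_t$ has a limit $b_s>1$. As $b_{s+s'}=b_sb_{s'}$, there is $\alpha\in(0,\infty)$ with $b_s=e^{\lambda s/\alpha}$. In particular $\log h_n\sim\lambda n/\alpha$ along the integers. Also, by \eqref{shift},
\begin{equation}\label{homog}
\Lambda(g(b\,\cdot))=b^\alpha\Lambda(g)\qquad\text{for all }b>1\text{ and }g\in C_c^+(\overline\R_0).
\end{equation}

\medskip
{\bf Step 2: an upper bound on $\overline\Pi$.}
There is $c>0$ such that $\mP(|z+\xi_1|>x)\ge c\,\overline\Pi(4x)$ for all $z$ and all large $x$. If $|z|>2x$, use the event $\{|\xi_1|<x\}$. If $|z|\le2x$, use the event that exactly one jump exceeds $4x$ in modulus and the rest of $\xi_1$ lies in $[-x,x]$.

Hence, given $\mathcal F_{n-1}$, the number $\N_n(\{|y|>\varepsilon\})$ dominates a binomial variable with parameters $Z_{n-1}$ and $ce^{-\beta}\overline\Pi(4\varepsilon h_n)$. By tightness, $c_n\overline\Pi(4\varepsilon h_n)$ is bounded for each $\varepsilon>0$. Therefore $\overline\Pi(x)\le x^{-\alpha+o(1)}$, and the measures $c_n\Pi(h_n\,\cdot)$ are relatively compact in $\mathcal M(\overline\R_0)$.

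\medskip
{\bf Step 3: regular variation.}
By Lemma \ref{onejump} and \eqref{laplace}, every limit point $\nu$ of these measures satisfies $\Lambda(g)=\int\Phi(1-e^{-g})\,\d\nu$ for all $g$. Since $\Phi$ is a homeomorphism of $[0,1]$ onto $[0,\vartheta]$, this determines $\nu$. By \eqref{homog}, there are $C_\pm\ge0$ with $C_++C_->0$ such that
$$c_n\Pi((h_ny,\infty))\to C_+y^{-\alpha},\qquad c_n\Pi((-\infty,-h_ny))\to C_-y^{-\alpha}.$$
By monotonicity, the convergence is locally uniform in $y>0$. Since $h_{n+1}/h_n$ is bounded, every large $x$ can be written as $h_ny$ with $y$ in a fixed compact subset of $(0,\infty)$. This gives (b), with $p=C_+/(C_++C_-)$.
\end{proof}

\section{Order statistics and the Fisher-KPP front}

\begin{proof}[Proof of Corollary \ref{order}]
For $y>0$ and $k\le Z_t$, the inequality $e^{-\lambda t}H(M_{t,k})\le y$ holds if and only if $\mathcal E_t((y,\infty])\le k-1$. By stable convergence, these counts converge jointly under $\P^*$. On $\mathcal S$ we have $W>0$, so the limit has infinitely many atoms and every $Y_k$ lies in $(0,\infty)$. This proves the joint convergence. The law of $Y_1$ is given by the void probabilities of the Poisson process.
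\end{proof}

Let $\mathcal A$ be the generator of $-\xi$. By \eqref{mild}, $w(t,x)=Q_tg(x)$ is the mild solution of
$$\partial_tw=\mathcal Aw+f(w),\qquad w(0,\cdot)=g.$$
The next result gives both the position and the shape of its front.

\begin{proposition}\label{front}
Assume (H). Let $g:\R\to[0,1]$ be Borel, with $g(x)=0$ for large $x$ and $g(x)\to b>0$ as $x\to-\infty$. Then
$$\lim_{t\to\infty}\ \sup_{x\in\R}\big|Q_tg(x)-\varphi\big(\Phi(b)e^{\lambda t}/H(x)\big)\big|=0.$$
\end{proposition}

\begin{proof}
Let $t\to\infty$ along a sequence, and take points $x=x(t)$ with $e^{-\lambda t}H(x)\to y_0\in[0,\infty]$. We must show that $Q_tg(x)\to\varphi(\Phi(b)/y_0)$.

Let $0<y<y_0<y'<\infty$. By \eqref{H}, \eqref{level} and Lemma \ref{flat}(a), both $x-x_t(y)$ and $x_t(y')-x$ tend to infinity. Consider the product $\prod_v(1-g(x-\xi^v_t))$. For large $t$, the particles at or below $x_t(y)$ contribute the factor $1$. Those above $x_t(y')$ contribute factors which tend uniformly to $1-b$. Theorem \ref{main} and \eqref{laplace} give
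$$\varphi\Big(\frac{\Phi(b)}{y'}\Big)\le\liminf Q_tg(x)\le\limsup Q_tg(x)\le\varphi\Big(\frac{\Phi(b)}{y'}+\frac\vartheta y-\frac\vartheta{y'}\Big).$$
If $0<y_0<\infty$, let $y,y'\to y_0$. If $y_0=0$, use the lower bound together with $Q_tg\le F_t(1)\to q$. If $y_0=\infty$, use $Q_tg(x)\le u(t,x_t(y))\to\varphi(\vartheta/y)$ and let $y\to\infty$.
\end{proof}

\end{document}
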